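# Curves on complete intersections of quadrics: a short proof of Nasu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu recently proved that certain curves on complete intersections of $n$ quadrics in $\mathbb P^{n+2}$ form a component of the Hilbert scheme, which is generically non-reduced for $n=3$ and generically smooth for $n>3$. His proof computes second-order obstructions by means of an explicit unprojection. We give a short proof, in every characteristic, that needs no such computation. The main point is that, in any one-parameter deformation of the curve, the cubics through the moving curve recover a deformation of the surface. The proof also replaces the hypothesis "$m$ sufficiently large" by $m\ge5$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p\ge0$. Fix $n\ge3$ and put $\mathbb P=\mathbb P^{n+2}$. Let $\mathrm{Hilb}$ be the Hilbert scheme of smooth connected curves in $\mathbb P$. Let $\mathrm{HF}$ be the Hilbert-flag scheme of pairs $C\subset S$ of closed subschemes of $\mathbb P$, restricted to the open set where $C$ is a smooth connected curve. We write $N_X$ for the normal bundle of $X$ in $\mathbb P$.

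**Theorem.** *Let $S\subset\mathbb P$ be a smooth complete intersection of $n$ quadrics containing a line $E$. Let $\mathbf h$ be the hyperplane class and put $D=(n-1)\mathbf h+E$. Let $m\ge2$ be an integer that is not a multiple of $p$, and set*
$$d=\frac{n(n+2)(n+3)}2+2n+2+\dim|mD|.$$
*Let $W\subset\mathrm{Hilb}$ be the closure of the set of smooth members of $|mD|$, as $S$ and $E$ vary.*

1. *A general $C\in|mD|$ is smooth and connected. For every smooth $C\in |mD|$, the scheme $\mathrm{HF}$ is nonsingular of dimension $d$ at $(C,S)$.*
2. *If $n=3$ and $m\ge5$, then $W$ is an irreducible component of $\mathrm{Hilb}$ of dimension $d$, and $\mathrm{Hilb}$ is generically non-reduced along $W$. At a general point $[C]\in W$,*
$$h^0(N_C)=\dim_{[C]}\mathrm{Hilb}+3.$$
3. *If $n>3$, then $W$ is a generically smooth irreducible component of $\mathrm{Hilb}$ of dimension $d$.*

### Previous work

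For sufficiently large $m$, with no explicit bound, this is the main theorem of Nasu [N2, Theorem 1.1]. We know of no other proof.

The first generically non-reduced component of a Hilbert scheme of smooth curves was found by Mumford [M], in $\mathbb P^3$. Kleppe [K] and Kleppe–Ottem [KO], among others, extended his example. Mukai–Nasu [MN] developed a method based on obstructions to "deformations with poles". Nasu applied it in $\mathbb P^4$ [N1] and then in $\mathbb P^5$ [N2].

The hard part of the Theorem is that $W$ is a component when $n=3$. To prove this, [N2] constructs the unprojection of $E$ from the minors of a matrix of linear forms, and computes Čech cocycles from smaller minors. It uses these to evaluate a cup-product obstruction on the open surface $S\setminus E$, and finally transfers that obstruction to $C$. The other parts of the proof use the theorem on formal functions and relative Picard schemes.

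### What is new

We replace the whole obstruction argument by the following criterion.

**Proposition.** *Let $S\subset\mathbb P^r$ be a smooth connected surface whose ideal sheaf is generated by quadrics. Let $C\subset S$ be a smooth connected curve whose ideal sheaf $\mathcal I_C$ in $\mathbb P^r$ and degree satisfy*
$$h^1(\mathcal I_C(3))\le2,\qquad \deg C>3^{r-1}.$$
*Let $B$ be a smooth connected affine curve with a closed point $0$, and let $\mathcal C\subset\mathbb P^r\times B$ be a flat family of smooth connected curves with $\mathcal C_0=C$. Then there is a closed subscheme $\mathcal S\subset\mathbb P^r\times B$, flat over $B$, with $\mathcal C\subset\mathcal S$ and $\mathcal S_0=S$.*

The idea is to look at cubics rather than quadrics. For $n=3$, semicontinuity allows one of the three quadrics through $C$ to be lost in a deformation, and the other two do not cut out a surface. But at most two of the eighteen independent cubics can be lost, and the remaining ones still cut out $S$ away from a line.

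The rest of the proof is also more elementary. Restriction to $E$ replaces formal functions and Serre vanishing, and gives explicit bounds on $m$. A count of tangent vectors replaces the relative Picard scheme.

No result of [N2] is used. That paper also shows, as an intermediate step, that the three extra tangent directions are obstructed already at second order. This is not part of its main theorem, and we neither need nor reprove it.

The general plan, proving maximality by a global argument and then comparing with $h^0(N_C)$, is Mumford's. The count of pairs $(E,S)$ in §4.1 is the same as in [N2, §4]. Passing from $C$ to $E$ through line bundles in §4.2 is a first-order form of an idea in [KO, Lemma 2.2] and [N2, §2.4].

## 2. Proof of the Proposition

We use two classical facts, and recall their short proofs.

**Bézout's bound.** *If an integral curve $X\subset\mathbb P^r$ is an irreducible component of the common zero set of some forms of degree at most $3$, then $\deg X\le3^{r-1}$.*

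*Proof.* Put $X_0=\mathbb P^r$. Given an irreducible $X_i\supsetneq X$, one of the forms does not vanish identically on $X_i$. Let $X_{i+1}$ be a component of its zero set in $X_i$ that contains $X$. Then $X_{r-1}=X$, and $\deg X_{i+1}\le3\deg X_i$ by Bézout's theorem [H, I.7.7]. ∎

**Hironaka's lemma** [H, III.9.12]. *Let $R$ be a local ring of an integral $k$-variety and $t\neq0$ an element of its maximal ideal. Suppose that $tR$ has a unique minimal prime $\mathfrak p$, that $tR_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$, and that $R/\mathfrak p$ is normal. Then $tR=\mathfrak p$.*

*Proof.* The normalization $R'$ is finite over $R$, and $R'_{\mathfrak p}=R_{\mathfrak p}$ because $R_{\mathfrak p}$ is a discrete valuation ring. Since $R'$ is normal, the associated primes of $R'/tR'$ have height one, so they lie over $\mathfrak p$. Thus $R'/tR'$ embeds in $(R'/tR')_{\mathfrak p}=\operatorname{Frac}(R/\mathfrak p)$. It is finite over the normal ring $R/\mathfrak p$, so it equals $R/\mathfrak p$. Hence $R'=R+tR'$. Nakayama's lemma gives $R'=R$, and so $tR=\mathfrak p$. ∎

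We now prove the Proposition. Every cubic containing $C$ contains $S$. Otherwise $C$ would be a component of the intersection of that cubic with the quadrics through $S$, contradicting Bézout's bound.

**Step 1. All but two of the cubics through $S$ deform with $C$.** Write $B=\operatorname{Spec}A$ and $G=H^0(\mathcal O_{\mathbb P^r}(3))$, and let
$$M=\ker\bigl(G\otimes_kA\longrightarrow H^0(\mathcal O_{\mathcal C}(3))\bigr).$$
The target is torsion-free by flatness, and has rank at most $h^0(\mathcal O_C(3))$ by semicontinuity. Since $A$ is a Dedekind domain, the image is projective, so $M$ is a direct summand of $G\otimes_k A$. Its fibre $V$ at $0$ is therefore a subspace of $G$. It lies in $H^0(\mathcal I_C(3))=H^0(\mathcal I_S(3))$, and
$$\dim V\ \ge\ \dim G-h^0(\mathcal O_C(3))=h^0(\mathcal I_C(3))-h^1(\mathcal I_C(3)).$$
So $V$ has codimension at most $2$ in $H^0(\mathcal I_S(3))$.

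Let $\mathcal Z\subset\mathbb P^r\times B$ be the subscheme defined by $M$. It contains $\mathcal C$. Its fibre $Z=\mathcal Z_0$ is defined by $V$, and so contains $S$.

**Step 2. The schemes $Z$ and $S$ agree outside a line $L$.** Put $\mathcal F=\mathcal I_S/\mathcal I_Z$, and suppose that its support contains three non-collinear points $x_1,x_2,x_3$. Quadrics generate $\mathcal I_S$, so for each $i$ some $q_i\in H^0(\mathcal I_S(2))$ has nonzero image in $\mathcal F(2)\otimes k(x_i)$. Choose linear forms $\ell_1,\ell_2,\ell_3$ such that $\ell_i(x_j)\ne0$ exactly when $i=j$.

If a linear combination $\sum c_i\ell_iq_i$ belongs to $V$, its image in $H^0(\mathcal F(3))$ is zero. Evaluating this image at $x_i$ gives $c_i=0$. The three cubics $\ell_iq_i$ are thus independent modulo $V$, contradicting Step 1. So $\mathcal F$ is supported in a line $L$.

**Step 3. Construction of $\mathcal S$.** The smooth irreducible surface $\mathcal C$ is not an irreducible component of $\mathcal Z$. If it were, we could choose a closed point of $\mathcal C$ lying on no other component, say over $b\in B$. Near this point $\mathcal C_b$ and $\mathcal Z_b$ would have the same support. Then $\mathcal C_b$ would be a component of $\mathcal Z_b$, which is an intersection of cubics. This contradicts Bézout's bound, since $\deg\mathcal C_b=\deg C$.

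Hence $\mathcal C$ lies in an irreducible component $\mathcal S$ of $\mathcal Z$ of dimension at least $3$. Give $\mathcal S$ its reduced structure. It is integral and dominates $B$, so it is flat over $B$ [H, III.9.7].

**Step 4. The special fibre is $S$.** The fibre $\mathcal S_0$ is a nonempty Cartier divisor on $\mathcal S$. Each of its irreducible components therefore has dimension at least $2$, and lies in $S\cup L$ by Step 2. Thus $(\mathcal S_0)_{\rm red}=S$.

We now have inclusions of schemes $S\subset\mathcal S_0\subset Z$, so $\mathcal S_0$ is generically reduced, again by Step 2. Since $S$ is normal, Hironaka's lemma applies to the local ring of $\mathcal S$ at each point of $S$, with $t$ a local parameter of $B$ at $0$. It gives $\mathcal S_0=S$. ∎

## 3. Cohomology on $S$

From now on we use the notation of the Theorem. Since $S$ is a complete intersection surface, for every $j$ we have $H^1(\mathcal O_S(j))=0$, and the map $H^0(\mathcal O_{\mathbb P}(j))\to H^0(\mathcal O_S(j))$ is surjective [H, Ex. III.5.5]. Also $N_S=\mathcal O_S(2)^{\oplus n}$, and adjunction gives
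$$K_S=(n-3)\mathbf h,\qquad E^2=1-n,\qquad D\cdot E=0.$$
For a divisor $F$ on $S$, write $H^i(F)=H^i(S,\mathcal O_S(F))$.

**Lemma.**

(a) *If $F=a\mathbf h+bE$ with $b\ge0$ and $F\cdot E\ge-1$, then $H^1(F)=0$. In particular, $H^1(mD)=H^1(mD-E)=0$.*

(b) *$H^1(\mathcal O_S(E))=0$.*

(c) *For $C\in|mD|$ and $0\le j\le3$, the restriction map $H^0(\mathcal O_S(j))\to H^0(\mathcal O_C(j))$ is injective, and its cokernel has dimension $\max(0,\,j+2-n)$.*

*Proof.* All three parts come from the sequence
$$0\to\mathcal O_S(F-E)\to\mathcal O_S(F)\to\mathcal O_{\mathbb P^1}(F\cdot E)\to0.\tag{$*$}$$

(a) Use induction on $b$, the case $b=0$ being known. We have $(F-E)\cdot E>F\cdot E\ge-1$, so both outer terms of $(*)$ have vanishing $H^1$.

(b) Take $F=K_S=(n-3)\mathbf h$. The second map in $(*)$ is surjective on global sections because $E$ is a line, and $H^1(K_S)=0$. Hence $H^1(K_S-E)=0$. Now apply Serre duality.

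(c) The kernel is $H^0(j\mathbf h-C)$ and the cokernel is $H^1(j\mathbf h-C)$. The divisor
$$j\mathbf h-C+E\sim\bigl(j-m(n-1)\bigr)\mathbf h-(m-1)E$$
has negative degree, so it has no nonzero sections. In particular the kernel is zero.

Take $F=K_S+C-j\mathbf h$. By Serre duality, we have just shown that $H^2(F-E)=0$. Also $(F-E)\cdot E=2n-4-j\ge-1$, so $H^1(F-E)=0$ by (a). Serre duality and $(*)$ now give
$$h^1(j\mathbf h-C)=h^1(F)=h^1(\mathcal O_{\mathbb P^1}(n-3-j))=\max(0,\,j+2-n).\qquad ∎$$

## 4. Proof of the Theorem

### 4.1. The family

Since $H^1(mD-E)=0$ and $\mathcal O_E(mD)\cong\mathcal O_E$, a general member of $|mD|$ misses $E$. The system $|mD|$ contains $|m(n-1)\mathbf h|+mE$, so it embeds $S\setminus E$ in projective space. By Bertini's theorem for hyperplane sections, valid in every characteristic, its general member is smooth. Every member is connected, by Lemma (c) with $j=0$.

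Put $s=h^0(\mathcal O_{\mathbb P}(2))=\binom{n+4}2$. A pair $(E,S)$ is given by a line and an $n$-dimensional subspace of the $(s-3)$-dimensional space of quadrics through it. These pairs therefore form an open subset $U$ of a Grassmann bundle over the Grassmannian of lines. It is smooth and irreducible, of dimension
$$u=2n+2+n(s-3-n)=2n+2+\frac{n(n+2)(n+3)}2.$$

Since $H^1(mD)=0$ for every pair, the spaces $H^0(mD)$ form a vector bundle on $U$, by cohomology and base change [H, III.12.11]. Put $\lambda=\dim|mD|$. Then the triples $(E,S,C)$ with $C\in|mD|$ smooth form an irreducible variety $Y$ of dimension $u+\lambda=d$.

The curve $C$ determines the triple. Indeed, $S$ is the intersection of the quadrics through $C$, by Lemma (c), and $E$ is the only line on $S$ with $C\cdot E=0$. So the morphisms $Y\to\mathrm{HF}$ and $Y\to\mathrm{Hilb}$ are injective on closed points. The closures of their images, $\mathcal W\subset\mathrm{HF}$ and $W\subset\mathrm{Hilb}$, are therefore irreducible of dimension $d$.

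For the rest of the proof, let $(E,S,C)$ be any closed point of $Y$.

### 4.2. The flag scheme

For a smooth connected curve $X\subset S$, the tangent space of $\mathrm{HF}$ at $(X,S)$ consists of the nested first-order deformations $\tilde X\subset\tilde S$ in $\mathbb P$. It is the fibre product [S, §4.5]
$$T_X=H^0(N_X)\times_{H^0(N_S|_X)}H^0(N_S).$$
For $X=E$, the map $H^0(N_S)\to H^0(N_S|_E)=H^0(\mathcal O_E(2))^{\oplus n}$ is surjective. Hence
$$\dim T_E=(2n+2)+n(s-n)-3n=u.$$

We claim that the image of $T_C$ in $H^0(N_S)$ is contained in the image of $T_E$. Let $\tilde C\subset\tilde S$ be a first-order deformation of $C\subset S$. The sequence $0\to\mathcal O_S\to\mathcal O_{\tilde S}^\times\to\mathcal O_S^\times\to1$ gives an exact sequence of groups
$$\operatorname{Pic}\tilde S\longrightarrow\operatorname{Pic}S\xrightarrow{\ \delta\ }H^2(\mathcal O_S).$$
The classes $\mathbf h$ and $C$ extend to $\tilde S$, so $m\,\delta(E)=0$. As $m$ is invertible in $k$, we get $\delta(E)=0$, and $\mathcal O_S(E)$ extends to $\tilde S$. By Lemma (b), the section defining $E$ extends too. Its zero scheme is a first-order deformation of $E$ inside $\tilde S$, which proves the claim.

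The kernel of $T_C\to H^0(N_S)$ is $H^0(N_{C/S})=H^0(\mathcal O_C(C))$. It has dimension $\lambda$, because $H^1(\mathcal O_S)=0$. Therefore
$$d=\dim\mathcal W\le\dim_{(C,S)}\mathrm{HF}\le\dim T_C\le u+\lambda=d.$$
So $\mathrm{HF}$ is nonsingular of dimension $d$ at $(C,S)$, and $\mathcal W$ is its only component through that point. This proves part 1.

### 4.3. The tangent space of the Hilbert scheme

By Lemma (c) with $j=2$, the space $H^0(N_S)$ is a subspace of $H^0(N_S|_C)$. Its codimension is $0$ if $n>3$, and $3$ if $n=3$. Its preimage in $H^0(N_C)$ is $T_C$, which has dimension $d$.

If $n>3$, it follows that $h^0(N_C)=d=\dim W$. So $\mathrm{Hilb}$ is smooth of dimension $d$ at $[C]$, and $W$ is a component. This proves part 3.

If $n=3$, it follows that $h^0(N_C)\le d+3$. In this case $d=\lambda+53$ and $h^0(N_S|_C)=3(18+1)=57$. Moreover $N_{C/S}=\omega_C$, so $h^1(N_{C/S})=1$. The sequence $0\to N_{C/S}\to N_C\to N_S|_C\to0$ then gives $h^0(N_C)\ge\lambda+57-1=d+3$. Hence
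$$h^0(N_C)=d+3.\tag{$**$}$$

### 4.4. Maximality for $n=3$

Let $n=3$ and $m\ge5$. Then $\deg C=17m>3^4$. The group $H^1(\mathcal I_C(3))$ is the cokernel of $H^0(\mathcal O_{\mathbb P}(3))\to H^0(\mathcal O_C(3))$, so it has dimension $2$ by Lemma (c) with $j=3$. Thus the Proposition applies to $C\subset S\subset\mathbb P^5$.

Suppose that some irreducible component of $\mathrm{Hilb}$ through $[C]$ is not contained in $W$. Choose an irreducible curve in that component which passes through $[C]$ and is not contained in $W$. An affine open subset of its normalization gives a smooth connected affine curve $B$ and a morphism $\varphi\colon B\to\mathrm{Hilb}$, with $\varphi(0)=[C]$ and $\varphi(B)\not\subset W$.

By the Proposition, $\varphi$ lifts to a morphism $B\to\mathrm{HF}$ sending $0$ to $(C,S)$. Its image lies in $\mathcal W$, the only component of $\mathrm{HF}$ through $(C,S)$. Projecting to $\mathrm{Hilb}$ gives $\varphi(B)\subset W$, a contradiction.

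So $W$ is an irreducible component of $\mathrm{Hilb}$, and it is the only one through $[C]$. By $(**)$,
$$h^0(N_C)=\dim_{[C]}\mathrm{Hilb}+3.$$
This holds at every closed point of the image of $Y$, which contains a dense open subset of $W$ by Chevalley's theorem. Thus $\mathrm{Hilb}$ is singular at the general point of $W$. A reduced scheme of finite type over $k$ is generically smooth, so $\mathrm{Hilb}$ is non-reduced at the generic point of $W$. This proves part 2. ∎
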